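\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{unique}}
\newtheorem*{introcor}{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\G}{\Gamma}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{B\ell}

\title{Knot concordance, three-bridge knots and $L^2$-signatures}
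\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every integral level of the Cochran--Orr--Teichner filtration of the knot
concordance group is visible among knots with three bridges. For each
$n\ge1$ we construct infinitely many hyperbolic three-bridge knots that are
$(n)$-solvable and linearly independent modulo $(n.5)$-solvable knots. They
are obtained by twisting the pretzel knots $P(q,2,-q)$ along a curve on a
bridge sphere. The main tool is a positivity argument, which shows that the
higher-order linking forms of these pretzel knots have just one
self-annihilating submodule at every order. For $q=3$ this supplies the
fibered ribbon knot of genus two that the original method of Cochran, Orr
and Teichner called for.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how complicated a knot has to be if it is not slice but comes
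very close to being slice. Cochran, Orr and Teichner \cite{COT1} gave a
meaning to ``close'' by filtering the topological knot concordance group
$\CC$ by the subgroups of $(h)$-solvable knots,
\[
\cdots\subset\FF_{(n.5)}\subset\FF_{(n)}\subset\cdots\subset\FF_{(0.5)}
\subset\FF_{(0)}\subset\CC .
\]
Their main theorem exhibits a knot that lies in $\FF_{(2)}$ but not in
$\FF_{(2.5)}$. Such a knot is not slice, although its Casson--Gordon
invariants vanish. Cochran, Harvey and Leidy \cite{CHL1} proved that
$\FF_{(n)}/\FF_{(n.5)}$ has infinite rank for all $n$. Their knots come from
$n$ successive satellite operations, and their bridge numbers grow
exponentially with $n$. We show that no growth is needed.

\begin{introA}[A special case]
For every $n\ge1$, the $(n)$-solvable knots of bridge number three generate a
subgroup of infinite rank in $\FF_{(n)}/\FF_{(n.5)}$.
\end{introA}

More precisely, we construct a hyperbolic three-bridge knot $K_{n,q}$ for
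each $n\ge1$ and each odd prime $q$. For fixed $n$, no nontrivial linear
combination of these knots is even rationally $(n.5)$-solvable, so none is
slice in a rational homology ball. For $n\ge2$ their Casson--Gordon
invariants vanish, by \cite[Theorem 9.11]{COT1}.

The Alexander polynomial of $K_{n,q}$ does not depend on $n$. Only finitely
many two-bridge knots have a given determinant, and a knot lies in
$\FF_{(n)}\smallsetminus\FF_{(n.5)}$ for at most one $n$. So the number three
is best possible in the following sense.

\begin{introcor}
There are three-bridge knots in $\FF_{(n)}\smallsetminus\FF_{(n.5)}$, for all
$n\ge1$, that share the Alexander polynomial $(t^2-t+1)^2$. Two-bridge knots
with a common Alexander polynomial occur in
$\FF_{(n)}\smallsetminus\FF_{(n.5)}$ for only finitely many $n$.
\end{introcor}

The obstructions of \cite{COT1} depend on a sequence of choices, one
self-annihilating submodule for each higher-order Alexander module. Our proof
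rests on ribbon knots for which there is never any choice.

\begin{introB}[A special case]
The pretzel knot $P(q,2,-q)$ has a ribbon disk with the following property.
For every poly-torsion-free abelian coefficient system that extends over the
disk exterior and refines the abelianization, the higher-order linking form
has exactly one self-annihilating submodule.
\end{introB}

The knot $P(3,2,-3)$ is $8_{20}$, which is fibered of genus two. It is
observed in \cite[\S6]{COT1} that a fibered ribbon knot of genus two with
unique self-annihilating submodules at all orders would make the method of
that paper work for every $n$. Thus $8_{20}$ is such a knot; see
Remark~\ref{tower}.

We do not settle the case of two bridges when the Alexander polynomial is
allowed to vary.

\begin{question}
Do two-bridge knots occur in $\FF_{(n)}\smallsetminus\FF_{(n.5)}$ for
infinitely many $n$?
\end{question}

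\subsection{Earlier examples}
The quotient $\FF_{(2)}/\FF_{(2.5)}$ was shown to be nontrivial in
\cite{COT1} and to have infinite rank in \cite{COT2}. Both proofs use a
ribbon knot for which the first two choices are unique. Cochran and Teichner
\cite{CT} found elements of infinite order for every $n$. They report that
they could not arrange uniqueness beyond $n=2$. Instead they tie knots of
very large signature into many curves at once, and appeal to the
Cheeger--Gromov bound on $\rho$-invariants. Cochran and Kim \cite{CK} and Kim
\cite{Ki} developed this approach further. Iterated doubling operators give
subgroups of infinite rank \cite{CHL1,CHL2,Cha,Da}, and also infinitely many
independent elements of order two \cite{CHL3}.

All of these examples come from satellite operations of winding number zero.
By Schubert's inequality \cite{Sch} they have at least four bridges, and
$n$-fold iteration produces at least $2^n$. We know of no bound in the
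literature that is independent of $n$. To reach three bridges one has to give
up satellites altogether.

\subsection{Unique submodules and twists on a bridge sphere}
Our plan is that of \cite[\S6]{COT1}. One twists a connected sum $J\#{-J}$
along a curve that bounds a disk in the ribbon disk exterior, so as to remove
all choices. One then performs surgery on two null-homotopic curves, so as to
create a nonzero $L^2$-signature. Each step needs a new ingredient.

For the first step we take $J$ to be a torus knot, whose group has a central
element $h$. Equivariant linking numbers in the zero surgery on $J\#{-J}$
then have only simple poles at $h=1$. The twist adds a double pole whose
coefficient is a sum of squares, so an isotropic class cannot contribute to
it. The argument applies at all orders, and to any number of copies of the
knot. Its forerunner is \cite[Lemma 6.3]{COT1}, which treats one order for one
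knot by inspecting the coefficient of the identity element.

For the second step we find a null-homotopic simple closed curve on a bridge
sphere whose equivariant self-linking number first appears at the prescribed
order. Twisting along this curve keeps the number of bridges. We compute with
Dehn twists as transvections on the homology of a cover, as is customary in
work on the Burau and Magnus representations \cite{LP,Su}. The separation of
summands by their Alexander polynomials follows \cite{CHL2}, and the use of
solutions with several boundary components follows \cite{COT2,CHL1}.

\subsection{Paper outline}
Section~\ref{prelim} collects what we need from \cite{COT1}.
Section~\ref{pretzel} proves the uniqueness theorem, and Section~\ref{reps}
uses it to determine the solvable representations that extend over a
solution. The knots $K_{n,q}$ are constructed in Section~\ref{twist}, and
their independence is proved in Section~\ref{indep}.

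\section{Higher-order linking forms and $L^2$-signatures}\label{prelim}

Manifolds are compact and oriented, and $4$-manifolds may be topological. We
use left modules and put $[x,y]=xyx^{-1}y^{-1}$. The derived series of a
group $\pi$ is written $\pi^{(n)}$. The zero surgery on a knot $K$ is $M(K)$.

\begin{definition}[{\cite[Definitions 4.1, 8.5, 8.7]{COT1}}]
Let $W$ be a connected $4$-manifold with boundary $M(K)$ and fundamental
group $\pi$, such that $H_1(M(K);\Q)\to H_1(W;\Q)$ is an isomorphism. It is a
\emph{rational $(n)$-solution} if there are classes
$\ell_1,\dots,\ell_m,d_1,\dots,d_m$ in $H_2(W;\Q[\pi/\pi^{(n)}])$ that
project to a basis of $H_2(W;\Q)$ and whose equivariant intersection numbers
satisfy
\[
\lambda_n(\ell_i,\ell_j)=0,\qquad \lambda_n(\ell_i,d_j)=\delta_{ij}.
\]
It is a \emph{rational $(n.5)$-solution} if in addition the $\ell_i$ lift to
classes over $\Q[\pi/\pi^{(n+1)}]$ on which $\lambda_{n+1}$ vanishes. For
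\emph{$(n)$-} and \emph{$(n.5)$-solutions} one replaces $\Q$ by $\Z$ and asks
that $W$ be spin. The knot is (rationally) $(h)$-solvable if it has a
(rational) $(h)$-solution.
\end{definition}

The self-intersection invariant $\mu$ in the definitions of \cite{COT1} may be
omitted, since in a spin manifold it is determined by
$\lambda(x,x)=\mu(x)+\overline{\mu(x)}$.

A group is poly-torsion-free abelian (PTFA) if it has a finite normal series
with torsion-free abelian quotients. By a \emph{graded group} we mean a PTFA
group $\G$ together with an epimorphism $\deg\colon\G\to\Z$. The ring $\Q\G$
is an Ore domain, and we write $\KK$ for its skew field of fractions. Let $\K$
be the skew field of fractions of $\Q[\ker\deg]$. Inverting the nonzero
elements of $\Q[\ker\deg]$ in $\Q\G$ gives a skew Laurent polynomial ring
\[
\RR=\RR(\G)=\K[t^{\pm1}],\qquad \deg t=1,
\]
which is a principal ideal domain and is flat over $\Q\G$
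\cite[Propositions 2.5 and 3.2]{COT1}. The field $\KK$ embeds in the skew
Laurent series field $\K((t))$.

If $X$ is a finite connected complex with $\beta_1(X)=1$ and
$\pi_1X\to\G$ is nontrivial, then
\begin{equation}\label{acyclic}
H_0(X;\KK)=H_1(X;\KK)=0
\end{equation}
\cite[Propositions 2.9 and 2.11]{COT1}. When $X$ is a closed $3$-manifold,
duality gives $H_*(X;\KK)=0$. Rational $1$-cycles $c,c'$ in the $\G$-cover
with disjoint projections then have a \emph{linking number}
$\lk(c,c')\in\KK$. It is the equivariant intersection number with $c'$ of a
$2$-chain over $\KK$ bounded by $c$. It is hermitian and linear in $c$.
Modulo $\RR$ it induces the nonsingular higher-order linking form
\[
\Bl\colon H_1(X;\RR)\times H_1(X;\RR)\longrightarrow\KK/\RR
\]
of \cite[Theorem 2.13]{COT1}. For a disjoint union we take the orthogonal
sum. A submodule $L$ is \emph{self-annihilating} if $L=L^\perp$.

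The next lemma is \cite[Theorem 4.4]{COT1} with the boundary allowed to be
disconnected. The proof is the same.

\begin{lemma}\label{duality}
Let $V$ be a connected $4$-manifold with nonempty boundary such that $V$ and
all components of $\partial V$ have $\beta_1=1$. Let $\pi_1V\to\G$ be a
homomorphism to a graded group that is nontrivial on each boundary component.
Suppose $H_2(V;\RR)$ contains $\chi(V)$ classes whose intersection matrix is
invertible over $\RR$. Then the kernel $L$ of
$H_1(\partial V;\RR)\to H_1(V;\RR)$ is self-annihilating.
\end{lemma}

\begin{proof}
By \eqref{acyclic} and duality, $H_*(V;\KK)$ is concentrated in degree two.
Thus $H_2(V;\RR)$ has rank $\chi(V)$, and the given classes span a complement
to its torsion submodule. It follows that the composition
\[
H_2(V;\RR)\longrightarrow H_2(V,\partial V;\RR)\cong H^2(V;\RR)
\longrightarrow\Hom(H_2(V;\RR),\RR)
\]
is onto. The last arrow has torsion kernel. Hence any relative class differs
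from a torsion class by an absolute one, and $L$ is the image under $\partial$
of the torsion submodule $T$ of $H_2(V,\partial V;\RR)$.

Since $H^1(V;\KK)=0$ and $\KK/\RR$ is injective, duality, the Bockstein and
evaluation identify $T$ with $\Hom(H_1(V;\RR),\KK/\RR)$. Under this
identification and $\Bl$, the map $\partial$ becomes, up to sign, restriction
to $H_1(\partial V;\RR)$; this is diagram (4.1) of \cite{COT1}. By
injectivity again, the image of restriction consists of all homomorphisms
that vanish on $L$. Therefore $L=L^\perp$.
\end{proof}

If a closed $3$-manifold $N$ bounds $W$ and $\phi\colon\pi_1N\to\G$ extends
over $W$, the von Neumann $\rho$-invariant is the difference
\[
\rho(N,\phi)=\sigma^{(2)}_\G(W)-\sigma(W)
\]
of the $L^2$-signature and the ordinary signature. It does not depend on $W$,
and both signatures are additive under gluing along boundary components
\cite[\S5]{COT1}. We use the following obstruction.

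\begin{theorem}[{\cite[Theorem 4.2]{COT1}}]\label{vanish}
Let $\G$ be a PTFA group with $\G^{(n+1)}=1$. If a nontrivial homomorphism
$\phi\colon\pi_1M(K)\to\G$ extends over a rational $(n.5)$-solution, then
$\rho(M(K),\phi)=0$.
\end{theorem}

\section{Ribbon knots with a unique self-annihilating submodule}
\label{pretzel}

Fix an odd prime $q$. Let $J$ be the $(2,q)$ torus knot, $E$ its exterior,
and $G=G(q)$ its group. Its Alexander polynomial is the cyclotomic polynomial
$\Delta_q=(t^q+1)/(t+1)$. The regular fiber of the Seifert fibration of $E$
is a central element $h\in G$. It lies on $\partial E$ and maps to $2q$ in
$H_1(E)=\Z$.

Draw the pretzel knot $P(q,0,-q)=J\#{-J}$ with three vertical columns, so
that it is symmetric under reflection in the plane between the two straight
strands of the middle column. Three arcs join the tops of the columns. Let
$u$ be the meridian of the outer arc, and let $v$ and $z$ be the meridians of
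the left and right inner arcs. The left half of the picture is a knotted arc
in a ball, with exterior $E$. Here $G=\langle u,v\mid r\rangle$ for a single
relator $r$.

The product of this knotted arc with an interval is a ribbon disk with
exterior $E\times I$. Thus $M^0=M(J\#{-J})=\partial(E\times I)$ is the double
of $E$. In particular $h$ is central in $\pi_1M^0$. The inclusion induces
\[
\theta^0\colon\pi_1M^0\longrightarrow G,\qquad u,v,z\longmapsto u,v,v .
\]

Let $b$ be a symmetric horizontal circle around the middle column. It
represents $vz^{-1}$, so it normally generates $\ker\theta^0$. Its left half
is an arc $\tau\subset E$, and $b$ bounds the embedded disk $D=\tau\times I$
in $E\times I$. For a suitable sign $\epsilon=\pm1$, surgery on $b$ with
framing $\epsilon$ turns $P(q,0,-q)$ into
\[
R=R_q=P(q,2,-q).
\]
This is a symmetric union in the sense of Kinoshita and Terasaka \cite{KT},
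and is therefore ribbon. Put $M=M(R)$ and let $X$ be the exterior of $b$ in
$M^0$. Then $X$ is also a submanifold of $M$.

Attach a $2$-handle to $E\times I$ along $b$ with framing $\epsilon$. Its
core and $D$ form an embedded sphere of self-intersection $\epsilon$. Blowing
this sphere down gives a $4$-manifold $W_R$, the exterior of the ribbon disk
for $R$. All we shall use is that $\partial W_R=M$, that $W_R$ has the
homology of a circle, and that $\pi_1W_R=G$. The inclusion induces an
epimorphism
\[
\theta\colon\pi_1M\longrightarrow G
\]
which agrees with $\theta^0$ on $\pi_1X$.

Let $\G$ be a graded group and let $\phi\colon G\to\G$ satisfy
$\deg\phi(u)>0$. Give $M^0$ and $M$ the coefficient systems $\phi\theta^0$
and $\phi\theta$, and write $\lk^0$ and $\lk$ for their linking numbers. We
denote $\phi(h)$ again by $h$, and a lift of $b$ again by $b$. Put
\[
P^0=\ker\bigl(H_1(M^0;\RR)\to H_1(G;\RR)\bigr),\qquad
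P=\ker\bigl(H_1(M;\RR)\to H_1(G;\RR)\bigr).
\]

\begin{lemma}\label{linking}
The submodules $P^0$ and $P$ are self-annihilating, and $b$ generates $P^0$.
If $c,c'$ are rational $1$-cycles in the $\G$-cover of $X$ with disjoint
projections, then:
\begin{enumerate}
\item[(a)] $\lk^0(c,c')$ is a finite sum of terms $x(1-h)^{-1}x'$ with
$x,x'\in\Q\G$;
\item[(b)] $\lk^0(b,c)=(1-h)^{-1}g$ for some $g\in\Q\G$;
\item[(c)] $\lk(c,c')=\lk^0(c,c')-\epsilon\,\lk^0(c,b)\,\lk^0(b,c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{duality} applies to $E\times I$ and to $W_R$, as both have Euler
characteristic zero. Let $H=\phi(G)$. With $\Z H$ coefficients, the first
homology groups of $M^0$ and $G$ are the abelianizations of
$\ker\phi\theta^0$ and $\ker\phi$. The kernel of the map between them is the
image of $\ker\theta^0$, so it is generated by $b$ as a module. The same
holds over $\RR$ by flatness.

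The deck group of the $H$-cover of $M^0$ acts on first homology through
conjugation, so the central element $h$ acts trivially. Hence $(1-h)a$ bounds
a rational $2$-chain for each rational $1$-cycle $a$ in the $H$-cover. Taking
$a=b$ gives (b). Every rational $1$-cycle in the $\G$-cover is a sum of
translates of such cycles $a$, which gives (a).

Part (c) is the usual surgery formula; compare \cite{Ho}. Let $b'$ be the
zero-framed parallel of $b$. It bounds a parallel of $D$, and
$H_2(E\times I;\KK)=0$, so $\lk^0(b',b)=0$. Therefore $b'$ bounds a $2$-chain
$F_b$ over $\KK$ in $X$. Let $F$ be a $2$-chain over $\KK$ in $M^0$ bounded
by $c$. Its part in $X$ is a homology from $c$ to $\lk^0(c,b)$ times the
meridian of $b$. In the new solid torus of $M$, this meridian is homologous to
$-\epsilon b'$. So $c$ bounds a chain in $M$ whose part in $X$ is
$(F\cap X)-\epsilon\lk^0(c,b)F_b$. Now intersect with $c'$.
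\end{proof}

We regard a formal sum $\sum f(\gamma)\gamma$ as a function on $\G$. The
following is the positivity statement on which the paper depends.

\begin{lemma}\label{positive}
Let $h_1,\dots,h_s\in\G$ have the same positive degree, and let
$g_1,\dots,g_s\in\Q\G$. Suppose the function
\[
f=\sum_{i=1}^s\sum_{k\ge1}k\,\bar g_i\,h_i^k\,g_i
\]
is bounded on the set of elements of sufficiently large degree. Then
$g_i\in(1-h_i)\Q\G$ for every $i$.
\end{lemma}

\begin{proof}
We must show that the coefficients of $g_i$ sum to zero over each coset
$\langle h_i\rangle\alpha$. Fix $i_0$ and $\alpha_0\in\G$, and put
$\gamma=\alpha_0^{-1}h_{i_0}\alpha_0$. By definition $f(\gamma^m)$ is the sum
of the numbers $k\,g_i(\alpha)g_i(\alpha')$ over all solutions, with
$k\ge1$, of
\begin{equation}\label{eqn}
\alpha^{-1}h_i^k\alpha'=\gamma^m .
\end{equation}
Only finitely many triples $(i,\alpha,\alpha')$ can contribute.

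Call $(i,\alpha)$ \emph{relevant} if $\alpha^{-1}h_i^e\alpha=\gamma^e$ for
some $e\ge1$. This depends only on $i$ and the coset
$\langle h_i\rangle\alpha$. The pair $(i_0,\alpha_0)$ is relevant.

Suppose \eqref{eqn} holds for one triple $(i,\alpha,\alpha')$ and two pairs
$(k,m)$, $(k',m')$ with $m\ne m'$. Then
$\alpha^{-1}h_i^{k-k'}\alpha=\gamma^{m-m'}$. Comparing degrees gives
$k-k'=m-m'$, so $(i,\alpha)$ is relevant. Thus the pairs that are not
relevant contribute nothing once $m$ is large.

Now let $m$ be a large common multiple of the exponents $e$ of the relevant
pairs with $g_i(\alpha)\neq0$. For such a pair, \eqref{eqn} says that
$\alpha'=h_i^{m-k}\alpha$. It has a solution $k$ exactly when
$\alpha'\in\langle h_i\rangle\alpha$, and then $k-m$ does not depend on $m$.
Consequently
\[
f(\gamma^m)=m\sum_{i}\sum_{C}\Bigl(\sum_{\alpha\in C}g_i(\alpha)\Bigr)^2+O(1),
\]
where $C$ runs over the relevant cosets of $\langle h_i\rangle$. The left
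side is bounded, so each inner sum vanishes. In particular this holds for
$i=i_0$ and $C=\langle h_{i_0}\rangle\alpha_0$.
\end{proof}

\begin{theorem}\label{unique}
Let $\G$ be a graded group. Let $\phi_1,\dots,\phi_s\colon G\to\G$ be
homomorphisms such that $\deg\phi_i(u)$ is positive and independent of $i$.
Take $s$ copies of $M$, all with the same orientation, and give them the
coefficient systems $\phi_i\theta$. Let $P_i$ be the submodule $P$ for the
$i$th copy. Then $\bigoplus P_i$ is the only self-annihilating submodule of
$\bigoplus_{i=1}^s H_1(M;\RR)$.
\end{theorem}

\begin{proof}
Let $L$ be self-annihilating. It suffices to prove $L\subset\bigoplus P_i$,
since taking annihilators then gives the reverse inclusion.

Take an element of $L$. After multiplying it by a unit of $\RR$, we can
represent it by rational $1$-cycles $c_i$ in the $\G$-covers of the copies of
$X$. Let $c_i'$ be a nearby parallel of $c_i$. Put $h_i=\phi_i(h)$, and use
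Lemma~\ref{linking}(b) to write $\lk^0(b,c_i)=(1-h_i)^{-1}g_i$. In $\K((t))$
we have
\[
(1-h_i)^{-1}=\sum_{k\ge0}h_i^k,\qquad
(1-h_i^{-1})^{-1}(1-h_i)^{-1}=-\sum_{k\ge1}k\,h_i^k .
\]
So Lemma~\ref{linking}(c) gives
\[
\sum_i\lk(c_i,c_i')=\sum_i\lk^0(c_i,c_i')
+\epsilon\sum_i\sum_{k\ge1}k\,\bar g_i\,h_i^k\,g_i .
\]
Both terms on the right are formal sums of elements of $\G$ with rational
coefficients. The first is a bounded function on $\G$, by
Lemma~\ref{linking}(a). The left side lies in $\RR=\K[t^{\pm1}]$ because $L$
is isotropic, so it has no terms of large degree. Lemma~\ref{positive} now
shows that $g_i\in(1-h_i)\Q\G$, that is, $\lk^0(b,c_i)\in\Q\G$.

Since $b$ generates $P^0$, the class of $c_i$ in $H_1(M^0;\RR)$ lies in
$(P^0)^\perp=P^0$. Hence $c_i$ maps to zero in $H_1(G;\RR)$. As $\theta$ and
$\theta^0$ agree on $\pi_1X$, the class of $c_i$ in $H_1(M;\RR)$ lies in
$P_i$.
\end{proof}

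\begin{remark}\label{tower}
In the obstruction theory of \cite{COT1} one starts from the abelianization,
and builds each coefficient system from the previous one by choosing an
element of a self-annihilating submodule. If the previous system extends over
$W_R$, then that submodule must be $P$, by Theorem~\ref{unique}. By
\cite[Theorem 3.6]{COT1} the new system extends over $W_R$ too. So the
submodule is unique at every stage.
\end{remark}

\section{Solvable representations of the pretzel knot groups}\label{reps}

We now show that uniqueness determines the solvable quotients of $\pi_1M$
that arise from a solution. They are described by a variant of the derived
series of $G$. Put $G_0=G^{(1)}$ and
\[
G_{j+1}=\ker\bigl(G_j\longrightarrow H_1(G;\Z[G/G_j])
\longrightarrow H_1(G;\RR(G/G_j))\bigr).
\]
Inductively, $G_{j+1}$ is normal in $G$ and $G_j/G_{j+1}$ is torsion-free
abelian. So each $G/G_j$ is a group graded by abelianization, and
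$G^{(j+1)}\subset G_j$.

Suppose $\phi\colon G\to\G$ is a homomorphism to a graded group with kernel
$G_j$ and with $\deg\phi(u)>0$. Then $\RR(\G)$ is a free module over its
subring $\RR(G/G_j)$, with $1$ as a basis element. It follows that
\begin{equation}\label{intrinsic}
G_{j+1}=\ker\bigl(G_j\longrightarrow H_1(G;\RR(\G))\bigr).
\end{equation}

\begin{lemma}\label{deep}
For each $j\ge1$ there is an element of $G^{(j)}$ that does not lie in $G_j$.
\end{lemma}

\begin{proof}
The manifold $E$ fibers over the circle, with fiber a surface $S$ of Euler
characteristic $2-q$. Hence $H_1(G;\RR(G/G_j))\cong H_1(S;\K)$ has dimension
at least $q-2>0$ over $\K$. This module is generated by the image of $G_j$,
so $G_j\ne G_{j+1}$ for all $j\ge0$. The case $j=0$ proves the lemma for
$j=1$.

Suppose $j\ge1$ and $a\in G^{(j)}\smallsetminus G_j$. Choose
$x\in G_j\smallsetminus G_{j+1}$. The element $[a,[a,x]]$ lies in
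$G^{(j+1)}\cap G_j$, and its homology class is $(a-1)^2$ times that of $x$.
Now $a-1$ is a nonzero element of $\Q[G_0/G_j]$, so it is a unit of
$\RR(G/G_j)$. Thus $[a,[a,x]]\notin G_{j+1}$.
\end{proof}

\begin{proposition}\label{force}
Let $n\ge1$. Let $V$ be a connected $4$-manifold with $\beta_1(V)=1$ and
fundamental group $\pi$. Suppose that $\partial V$ consists of $s\ge1$ copies
of $M(R_q)$ with the same orientation, and that their meridians $u$ represent
one and the same nonzero class $\xi\in H_1(V;\Q)$. Suppose also that
$H_2(V;\Q[\pi/\pi^{(n)}])$ contains $\chi(V)$ classes with invertible
intersection matrix. Then there are a graded group $\G$ with $\G^{(n+1)}=1$
and a homomorphism $\phi\colon\pi\to\G$ with the following properties.
\begin{enumerate}
\item[(a)] On each boundary component the kernel of $\phi$ is
$\theta^{-1}(G_n)$.
\item[(b)] Let $q'\ne q$ be an odd prime, and let $\psi\colon G(q')\to\pi$ be
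a homomorphism taking a meridian to an element of class $\pm\xi$. Then
$\phi\psi$ is trivial on $G(q')^{(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\deg\colon\pi\to\Z$ be the epimorphism that takes $u$ to a positive
integer $\kappa$. We define normal subgroups $N_j$ of $\pi$, and write
$\G_j=\pi/N_j$ and $\RR_j=\RR(\G_j)$. Put $N_0=\ker\deg$, so that
$\RR_0=\Q[t^{\pm1}]$. Let $T\subset H_1(V;\RR_0)$ be the submodule of
elements annihilated by some polynomial prime to $\Delta_q(t^\kappa)$. Put
\[
N_1=\ker\bigl(N_0\to H_1(V;\RR_0)/T\bigr),\qquad
N_{j+1}=\ker\bigl(N_j\to H_1(V;\RR_j)\bigr)\quad(j\ge1).
\]
Each $N_j/N_{j+1}$ embeds in a rational vector space. So $\G_j$ is a graded
group and $\G_j^{(j+1)}=1$. We take $\G=\G_n$.

To prove (a), we show by induction on $j\le n$ that the kernel of
$\pi_1M\to\G_j$ is $\theta^{-1}(G_j)$ for each boundary component. This is
clear for $j=0$. Assume it for some $j\le n-1$. The coefficient system on the
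$i$th component is then $\phi_i\theta$, where $\phi_i\colon G\to\G_j$ has
kernel $G_j$ and $\deg\phi_i(u)=\kappa$. Since $\G_j^{(n)}=1$, the given
classes map to $\chi(V)$ classes in $H_2(V;\RR_j)$ with invertible
intersection matrix. By Lemma~\ref{duality} and Theorem~\ref{unique}, the
kernel of $H_1(\partial V;\RR_j)\to H_1(V;\RR_j)$ is $\bigoplus P_i$.

Hence an element $x\in\theta^{-1}(G_j)$ of the $i$th boundary group vanishes
in $H_1(V;\RR_j)$ if and only if $\theta(x)$ vanishes in $H_1(G;\RR_j)$. By
\eqref{intrinsic}, this means that $\theta(x)\in G_{j+1}$. For $j\ge1$ the
inductive step is complete. For $j=0$ we need only add that the image of
$H_1(\partial V;\RR_0)$ is a sum of copies of $H_1(G;\RR_0)$. It is therefore
annihilated by $\Delta_q(t^\kappa)$, and meets $T$ trivially.

For (b), the image of $G(q')^{(1)}$ in $H_1(V;\RR_0)$ is annihilated by
$\Delta_{q'}(t^\kappa)$, which is prime to $\Delta_q(t^\kappa)$. Thus
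$\psi(G(q')^{(1)})\subset N_1$. Since $[N_j,N_j]\subset N_{j+1}$, it follows
that $\psi(G(q')^{(n)})\subset N_n$.
\end{proof}

\section{Twisting along a curve on a bridge sphere}\label{twist}

Fix $n\ge1$ and put $\Pi=\pi_1M$. A horizontal sphere just below the three
top arcs of the pretzel diagram cuts $R$ into two trivial tangles of three
strands. Let $H_+$ and $H_-$ be the exteriors of the upper and lower tangles.
They meet in a sphere with six holes $\Sigma$, and we regard all three as
subspaces of $M$. The group $F=\pi_1H_+$ is free on $u,v,z$. It maps to
$\Pi$, and then by $\theta$ to $G$. Its subgroup $F_2=\langle u,v\rangle$
maps onto $G$.

If $\eta\subset\Sigma$ is a simple closed curve that is null-homotopic in
$M$, it lifts to the universal cover of $M$. There it has an equivariant
linking number $\lambda(\eta)\in\Z\Pi$ with its push-off normal to $\Sigma$.
Changing the lift conjugates $\lambda(\eta)$ by an element of $\Pi$.

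\begin{proposition}\label{curve}
There is a simple closed curve $\eta\subset\Sigma$, null-homotopic in $M$,
such that
\begin{enumerate}
\item[(a)] $\lambda(\eta)$ maps to zero in $\Z[\Pi/\Pi^{(n)}]$;
\item[(b)] $\theta(\lambda(\eta))=-2y\bar y$ for an element $y\in\Z G$ whose
image in $\Z[G/G_n]$ is nonzero.
\end{enumerate}
\end{proposition}

\begin{proof}
We obtain $\eta$ from the boundary $d$ of a disk in $H_-$ by twisting along
the boundaries $e_0,e_+,e_-$ of three disks in $H_+$.

\smallskip
\emph{The curve $d$.} Choose two disjoint disks in $H_-$ that cut off two of
the lower arcs, and let $d_1,d_2$ be their boundaries. The group of $R$ is
$\langle u,v,z\mid d_1,d_2\rangle$. Its Alexander polynomial is the
determinant of the abelianized matrix of Fox derivatives of $d_1,d_2$ with
respect to $v,z$, and this is not zero. So we can choose $d\in\{d_1,d_2\}$
such that $\partial d/\partial z$ has nonzero image in $\Z[t^{\pm1}]$.

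\smallskip
\emph{The curves $e_0,e_\pm$.} Let $D_0\subset H_+$ be a disk that separates
the arc with meridian $v$ from the other two, and so gives the splitting
$F=\langle v\rangle*\langle u,z\rangle$. Equivariant intersection of based
loops with $D_0$ is a crossed homomorphism $\delta\colon F\to\Z F$. For a
suitable lift and orientation of $D_0$,
\[
\delta(v)=v-1,\qquad\delta(u)=\delta(z)=0 .
\]
By Lemma~\ref{deep} there is $a\in F_2^{(n)}$ whose image in $G$ is not in
$G_n$. With $r\in F_2$ the relator of $G$, put
\[
w=[a,[a,r]]\in F_2^{(n+1)} .
\]

Shrink the arc with meridian $z$ into a small half-ball at the boundary of
the upper ball. Push the base of this half-ball around a loop in the bridge
sphere that misses the other four endpoints and represents $w^{\pm1}\in F_2$;
compare \cite{Hi}. This gives homeomorphisms $f_\pm$ of $H_+$ that preserve
$\Sigma$. They act on $F$ by
\[
u\mapsto u,\qquad v\mapsto v,\qquad z\mapsto w^{\pm1}zw^{\mp1}.
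\]
Put $e_0=\partial D_0$ and $e_\pm=f_\pm(e_0)$. Intersection with
$f_\pm(D_0)$ is the crossed homomorphism
$\delta_\pm=f_\pm\circ\delta\circ f_\pm^{-1}$. It agrees with $\delta$ on $u$
and $v$. Since $f_\pm$ fixes $\Z F_2$, and
$\delta(w^{-1}zw)=w^{-1}(z-1)\delta(w)$, we find
\[
\delta_+(z)=(z-1)w^{-1}\delta(w),\qquad
\delta_-(z)=(z-1)w\,\delta(w^{-1})=-(z-1)\delta(w).
\]
Write $x_0=\delta(d)$ and $x_\pm=\delta_\pm(d)$. Then
\begin{equation}\label{xpm}
x_+=x_0+\frac{\partial d}{\partial z}(z-1)w^{-1}\delta(w),\qquad
x_-=x_0-\frac{\partial d}{\partial z}(z-1)\delta(w).
\end{equation}

\smallskip
\emph{The curve $\eta$.} Let $T_e$ denote the Dehn twist of $\Sigma$ along
$e$. For a sign $\nu=\pm1$ to be chosen, put
\[
\eta=\bigl(T_{e_+}T_{e_-}T_{e_0}^{-2}\bigr)^{\nu}(d).
\]
Each of these twists extends to a twist of $H_+$ along a disk, which acts
trivially on $\pi_1H_+$. So $\eta$ is freely homotopic to $d$ in $H_+$, and is
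null-homotopic in $M$.

Let $\langle\ ,\ \rangle$ be the skew-hermitian intersection form on
$H_1(\Sigma;\Z\Pi)$. The curves $d$ and $e_k$, for $k\in\{0,+,-\}$, lift to
classes in this module. Pairing with $e_k$ is the same as intersecting with
the disk that $e_k$ bounds in $H_+$. Hence $\langle e_k,e_l\rangle=0$ for all
$k,l$. For suitable lifts and orientations, $\langle d,e_k\rangle$ is the
image of $x_k$ in $\Z\Pi$, which we also call $x_k$. The twist $T_{e_k}$
lifts to the transvection $c\mapsto c\pm\langle c,e_k\rangle e_k$, with a
sign that does not depend on $k$. So a lift of $\eta$ has the class
\[
d\pm\nu\,(x_+e_++x_-e_--2x_0e_0).
\]

Let $c^\uparrow$ and $c^\downarrow$ denote the push-offs of a cycle $c$ into
$H_+$ and $H_-$. In the universal cover of $M$, the linking number
$\lk(c^\downarrow,c'^\uparrow)$ is sesquilinear in the classes
$c,c'\in H_1(\Sigma;\Z\Pi)$. It vanishes if $c=d$, since $d^\downarrow$
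bounds a disk inside $H_-$. Similarly it vanishes if $c'=e_k$. Finally,
$\lk(c^\downarrow,c'^\uparrow)-\lk(c^\uparrow,c'^\downarrow)
=\pm\langle c,c'\rangle$, with a universal sign. This gives
$\lk(e_k^\downarrow,d^\uparrow)=\pm\langle e_k,d\rangle=\mp\bar x_k$. We can
therefore choose $\nu$ so that
\begin{equation}\label{lambda}
\lambda(\eta)=\lk(\eta^\downarrow,\eta^\uparrow)
=-\bigl(x_+\bar x_++x_-\bar x_--2x_0\bar x_0\bigr).
\end{equation}

\smallskip
\emph{Proof of {\rm(a)} and {\rm(b)}.} Since $w\in F^{(n+1)}$, the element
$\delta(w)$ vanishes in $\Z[F/F^{(n)}]$. By \eqref{xpm}, the three elements
$x_k$ agree there. So \eqref{lambda} gives (a).

In $G$ we have $r=w=1$, and hence $\delta(w)=(a-1)^2\delta(r)$ in $\Z G$.
Thus \eqref{xpm} becomes $x_\pm=x_0\pm y$ in $\Z G$, where
\[
y=\theta\Bigl(\frac{\partial d}{\partial z}\Bigr)\,(v-1)\,(a-1)^2\,
\frac{\partial r}{\partial v}\,(v-1).
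\]
Now \eqref{lambda} gives $\theta(\lambda(\eta))=-2y\bar y$. The factor $a-1$
is nonzero in $\Z[G/G_n]$ by the choice of $a$. The other factors are nonzero
already in $\Z[t^{\pm1}]$, where $\partial r/\partial v$ is $\Delta_q$ up to
a unit. Since $\Z[G/G_n]$ has no zero divisors, (b) follows.
\end{proof}

\begin{definition}
The curve $\eta$ lies on a sphere in $S^3$, so it is unknotted and its
surface framing is the zero framing. Hence $\frac12$-surgery on $\eta$ gives
back $S^3$. We define $K_{n,q}$ to be the image of $R_q$ under this surgery.
\end{definition}

The surgery amounts to cutting along the bridge sphere and regluing by
$T_\eta^{\pm2}$. So $K_{n,q}$ is again a union of two trivial tangles of three
strands.

Let $Y$ be obtained from $M\times I$ by attaching two $2$-handles, one along
$\eta$ with framing $0$ and one along a meridian of $\eta$ with framing $-2$.
Surgery on this link is $\frac12$-surgery on $\eta$, and both curves have
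linking number zero with $R$. Thus $Y$ is a cobordism from $M$ to
$M(K_{n,q})$. The attaching curves are null-homotopic, so
$Y\simeq M\vee S^2\vee S^2$ and $\pi_1Y=\Pi$. With suitable base paths, the
two spheres have the intersection matrix
\begin{equation}\label{matrix}
\Lambda=\begin{pmatrix}\lambda(\eta)&1\\1&-2\end{pmatrix}
\end{equation}
over $\Z\Pi$.

\begin{proposition}\label{rho}
The knot $K_{n,q}$ is $(n)$-solvable. Let $\phi\colon G\to\G$ be a nontrivial
homomorphism to a PTFA group, and give $M(K_{n,q})$ the coefficient system
$\psi\colon\pi_1M(K_{n,q})\to\pi_1Y=\Pi\xrightarrow{\ \phi\theta\ }\G$.
\begin{enumerate}
\item[(a)] If $\phi$ is trivial on $G^{(n)}$, then $\rho(M(K_{n,q}),\psi)=0$.
\item[(b)] If $\ker\phi=G_n$, then $\rho(M(K_{n,q}),\psi)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The manifold $W=W_R\cup_MY$ has boundary $M(K_{n,q})$ and fundamental group
$G$. A meridian generates $H_1(W)=\Z$, and the two spheres form a basis of
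$H_2(W)$. By Proposition~\ref{curve}(a), their intersection matrix over
$\Z[G/G^{(n)}]$ is
$\left(\begin{smallmatrix}0&1\\1&-2\end{smallmatrix}\right)$. This form is
even and $H_1(W)$ is torsion-free, so $W$ is spin. Hence $W$ is an
$(n)$-solution, and $\sigma(W)=0$.

By \eqref{acyclic} and duality, $H_2(W;\KK)$ has rank $\chi(W)=2$. The
spheres are independent over $\KK$: this is clear from their intersection
matrix when $\phi\theta(\lambda(\eta))=0$, and in general its diagonalization
over $\Q\G$ is
\[
\bigl(\tfrac12-2\phi(y)\overline{\phi(y)}\bigr)\oplus(-2),
\]
whose first entry is nonzero because $\phi(y)$ has integer coefficients.
Therefore
\[
\rho(M(K_{n,q}),\psi)
=\sigma^{(2)}_\G\bigl(\tfrac12-2\phi(y)\overline{\phi(y)}\bigr)-1 .
\]
In case (a), $2\phi(y)\overline{\phi(y)}=0$ by Proposition~\ref{curve}(a),
and the right side is zero. In case (b), $\phi(y)$ is a nonzero element of
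$\Z\G$. The von Neumann trace of $\phi(y)\overline{\phi(y)}$ is the sum of
the squares of the coefficients of $\phi(y)$, so it is at least $1$. Hence
the self-adjoint operator $\frac12-2\phi(y)\overline{\phi(y)}$ has negative
trace, and its negative spectral projection is nonzero. Its $L^2$-signature
is then less than $1$.
\end{proof}

\begin{proposition}\label{geometry}
The knot $K_{n,q}$ is hyperbolic, has bridge number exactly three, and has
Alexander polynomial $\Delta_q^2$.
\end{proposition}

\begin{proof}
Write $K=K_{n,q}$ and use coefficients in $\Q[t^{\pm1}]$. Since $n\ge1$, the
matrix \eqref{matrix} is invertible over this ring, so
$H_2(Y)\to H_2(Y,M(K))$ is onto. It follows that
$H_1(M(K))\cong H_1(Y)\cong H_1(M)$. The last module has a self-annihilating
submodule with quotient $\Q[t^{\pm1}]/(\Delta_q)$, so its order is
$\Delta_q^2$. It is not annihilated by $\Delta_q$. If it were, its linking
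form would be a hermitian hyperbolic plane over the field
$\Q[t^{\pm1}]/(\Delta_q)$. Such a plane has more than one isotropic line,
contrary to Theorem~\ref{unique}.

Modulo $2$, the Alexander polynomial of a two-bridge knot is
$1+t+\dots+t^l$ for some $l$, up to a unit \cite{Mu}. But
$\Delta_q^2\equiv1+t^2+\dots+t^{2q-2}$. So the bridge number of $K$ is three.

Torus knots have square-free Alexander polynomials, so $K$ is not one. By
\cite{Sch}, a three-bridge satellite knot is a connected sum of two nontrivial
two-bridge knots. If $K$ were such a sum, both summands would have Alexander
polynomial $\Delta_q$, since $\Delta_q$ is irreducible and neither summand
has trivial polynomial. The Alexander module of $K$ would then be annihilated
by $\Delta_q$, which we have excluded. Thus $K$ is hyperbolic \cite{Th}.
\end{proof}

\section{Linear independence of the three-bridge knots}\label{indep}

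\begin{theorem}\label{main}
Let $n\ge1$. For each odd prime $q$, the knot $K_{n,q}$ is an $(n)$-solvable
hyperbolic knot of bridge number three with Alexander polynomial
$\Delta_q^2$. No nontrivial linear combination of the knots $K_{n,q}$, as $q$
varies, is rationally $(n.5)$-solvable. In particular they generate a free
abelian subgroup of infinite rank in $\FF_{(n)}/\FF_{(n.5)}$, and no
nontrivial combination is slice in a rational homology ball.
\end{theorem}

\begin{proof}
The first assertion is contained in Propositions~\ref{rho}
and~\ref{geometry}. Write a nontrivial linear combination as
$K=K_1\#\cdots\#K_p$, where $K_i=\pm K_{n,q_i}$ and each prime occurs with
only one sign. Suppose that $W$ is a rational $(n.5)$-solution for $K$.
Replacing $K$ by $-K$ if necessary, choose a prime $q$ that occurs with the
positive sign. Put $A=\{i: q_i=q\}$.

Let $C$ be the standard cobordism from $\coprod M(K_i)$ to $M(K)$
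\cite[\S4]{COT2}. It is built from $\coprod M(K_i)\times I$ by attaching
$p-1$ one-handles, and then $p-1$ two-handles that identify the meridians.
Thus $H_1(C)=\Z$ and $\chi(C)=0$. The group $H_2(C)$ is carried by the
boundary, so $\sigma(C)=0$. Let $Y_i$ be the cobordism of Section~\ref{twist}
between $M(R_{q_i})$ and $M(K_i)$, with its orientation reversed if $K_i$ has
the negative sign. Glue these manifolds together, and cap off the summands
that do not belong to $A$:
\[
V=W\cup C\cup\coprod_{i=1}^pY_i\cup\coprod_{i\notin A}W_{R_{q_i}} .
\]

We check the hypotheses of Proposition~\ref{force}. The boundary of $V$
consists of $|A|$ copies of $M(R_q)$ with the same orientation. By the
Mayer--Vietoris sequence $\beta_1(V)=1$, and the meridians of all the $K_i$
represent the same nonzero class in $H_1(V;\Q)$. If $\beta_2(W)=2m$, then
$\chi(W)=2m$, and so $\chi(V)=2m+2p$. Put $\pi=\pi_1V$. The classes
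$\ell_j,d_j$ of $W$ and the two spheres in each $Y_i$ give $2m+2p$ classes in
$H_2(V;\Q[\pi/\pi^{(n)}])$. By Proposition~\ref{curve}(a), their intersection
matrix is a block sum of one matrix of the form
$\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$ and $p$ matrices
$\pm\left(\begin{smallmatrix}0&1\\1&-2\end{smallmatrix}\right)$. It is
therefore invertible.

Let $\phi\colon\pi\to\G$ be given by Proposition~\ref{force}. Since
$\G^{(n+1)}=1$ and $\phi$ extends over $W$, Theorem~\ref{vanish} gives
$\rho(M(K),\phi)=0$. By \eqref{acyclic} and duality, $H_2(C;\KK)$ has rank
$\chi(C)=0$. So both signatures of $C$ vanish, and
\begin{equation}\label{sum}
0=\rho(M(K),\phi)=\sum_{i=1}^p\rho(M(K_i),\phi).
\end{equation}

Suppose $i\notin A$. The restriction of $\phi$ to $Y_i$ factors through
$\pi_1W_{R_{q_i}}=G(q_i)$, and it is trivial on $G(q_i)^{(n)}$ by
Proposition~\ref{force}(b). The $i$th term of \eqref{sum} is then zero, by
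Proposition~\ref{rho}(a).

Suppose $i\in A$. By Proposition~\ref{force}(a), the restriction of $\phi$ to
$Y_i$ factors through a homomorphism $G(q)\to\G$ with kernel $G_n$. The $i$th
term of \eqref{sum} is then negative, by Proposition~\ref{rho}(b).

Since $A$ is not empty, this contradicts \eqref{sum}. The last assertion of
the theorem follows because the exterior of a slice disk in a rational
homology ball is a rational $(n.5)$-solution.
\end{proof}

\begin{thebibliography}{CHL3}

\bibitem[Cha]{Cha} J. C. Cha, Amenable $L^2$-theoretic methods and knot
concordance, \emph{Int. Math. Res. Not.} (2014), 4768--4803.

\bibitem[CHL1]{CHL1} T. D. Cochran, S. Harvey and C. Leidy, Knot concordance
and higher-order Blanchfield duality, \emph{Geom. Topol.} \textbf{13} (2009),
1419--1482.

\bibitem[CHL2]{CHL2} T. D. Cochran, S. Harvey and C. Leidy, Primary
decomposition and the fractal nature of knot concordance, \emph{Math. Ann.}
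\textbf{351} (2011), 443--508.

\bibitem[CHL3]{CHL3} T. D. Cochran, S. Harvey and C. Leidy, 2-torsion in the
$n$-solvable filtration of the knot concordance group, \emph{Proc. London
Math. Soc.} \textbf{102} (2011), 257--290.

\bibitem[CK]{CK} T. D. Cochran and T. Kim, Higher-order Alexander invariants
and filtrations of the knot concordance group, \emph{Trans. Amer. Math. Soc.}
\textbf{360} (2008), 1407--1441.

\bibitem[COT1]{COT1} T. D. Cochran, K. E. Orr and P. Teichner, Knot
concordance, Whitney towers and $L^2$-signatures, \emph{Ann. of Math.}
\textbf{157} (2003), 433--519.

\bibitem[COT2]{COT2} T. D. Cochran, K. E. Orr and P. Teichner, Structure in
the classical knot concordance group, \emph{Comment. Math. Helv.} \textbf{79}
(2004), 105--123.

\bibitem[CT]{CT} T. D. Cochran and P. Teichner, Knot concordance and von
Neumann $\rho$-invariants, \emph{Duke Math. J.} \textbf{137} (2007),
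337--379.

\bibitem[Da]{Da} C. W. Davis, Linear independence of knots arising from
iterated infection without the use of Tristram--Levine signatures,
arXiv:1108.4477.

\bibitem[Hi]{Hi} H. M. Hilden, Generators for two groups related to the braid
group, \emph{Pacific J. Math.} \textbf{59} (1975), 475--486.

\bibitem[Ho]{Ho} J. Hoste, A formula for Casson's invariant, \emph{Trans.
Amer. Math. Soc.} \textbf{297} (1986), 547--562.

\bibitem[Ki]{Ki} T. Kim, Amenable signatures, algebraic solutions, and
filtrations of the knot concordance group, arXiv:1606.06807.

\bibitem[KT]{KT} S. Kinoshita and H. Terasaka, On unions of knots,
\emph{Osaka Math. J.} \textbf{9} (1957), 131--153.

\bibitem[LP]{LP} D. D. Long and M. Paton, The Burau representation is not
faithful for $n\ge6$, \emph{Topology} \textbf{32} (1993), 439--447.

\bibitem[Mu]{Mu} K. Murasugi, On periodic knots, \emph{Comment. Math. Helv.}
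\textbf{46} (1971), 162--174.

\bibitem[Sch]{Sch} H. Schubert, \"Uber eine numerische Knoteninvariante,
\emph{Math. Z.} \textbf{61} (1954), 245--288.

\bibitem[Su]{Su} M. Suzuki, On the kernel of the Magnus representation of the
Torelli group, \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005), 1865--1872.

\bibitem[Th]{Th} W. P. Thurston, Three-dimensional manifolds, Kleinian groups
and hyperbolic geometry, \emph{Bull. Amer. Math. Soc.} \textbf{6} (1982),
357--381.

\end{thebibliography}

\end{document}
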